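\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\bc}{\mathbf c}
\newcommand{\PD}[1]{(P_{\rm III'})_{D_{#1}}}

\title{A short derivation of the Voros coefficients\\ of the third Painlev\'e equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iwaki expressed all Voros coefficients of the third Painlev\'e equation of type $D_6$ by Bernoulli numbers. We give a short, self-contained proof of his formulas. One B\"acklund transformation, written as a symmetric first order system, yields a primitive of every term of the integrand. The values of these primitives at the singular points are read off from leading terms alone. Appendix~\ref{app} treats the type $D_7$ by the same argument.

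\medskip\noindent
{\it Key words}: third Painlev\'e equation, exact WKB analysis, Voros coefficients, B\"acklund transformation.
\end{abstract}

\section{Introduction}

The subject of this article is the equation
\[
\PD6:\quad
\frac{d^2\lambda}{dt^2}=\frac1\lambda\Bigl(\frac{d\lambda}{dt}\Bigr)^2-\frac1t\frac{d\lambda}{dt}
+\eta^2\Bigl(\frac{\lambda^3}{t^2}-\frac{c_\infty\lambda^2}{t^2}+\frac{c_0}{t}-\frac1\lambda\Bigr),
\]
where $\eta$ is a large parameter. (See \cite{KT} for the exact WKB analysis of Painlev\'e equations.) Linearizing it at a formal power series solution leads to a Riccati equation. Let $R_{\rm odd}=\sum_{n\ge0}\eta^{1-2n}R_{2n-1}$ be the odd part of its formal solution. The \emph{Voros coefficients} are the series
\[
W_s=\int_\tau^s(R_{\rm odd}-\eta R_{-1})\,dt ,
\]
where $\tau$ is a turning point or the simple pole, and $s$ is a singular point. They compare two normalizations of a transseries solution, and their Borel sums govern the parametric Stokes phenomena studied in \cite{I2}.

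Put $\bc=(c_\infty,c_0)$, $c_p=(c_\infty+c_0)/2$ and $c_m=(c_\infty-c_0)/2$. Define the Bernoulli numbers by
\[
b(\xi)=\frac{\xi}{e^\xi-1}=1-\frac\xi2+\sum_{n\ge1}\frac{B_{2n}}{(2n)!}\,\xi^{2n},
\]
and set
\[
\cG_n(c)=\frac{B_{2n}}{2n(2n-1)}\,c^{1-2n},\qquad \cF_n(c)=(2^{1-2n}-1)\,\cG_n(c),
\]
\[
\cG(c,\eta)=\sum_{n\ge1}\eta^{1-2n}\cG_n(c),\qquad \cF(c,\eta)=\sum_{n\ge1}\eta^{1-2n}\cF_n(c).
\]
The main result of \cite{I2} is the following list, in which the singular points are labelled as in Section~\ref{sec:voros}.

\begin{theo}[{Iwaki \cite[Theorems 1.1, 3.1 and 3.2]{I2}}]\label{thm:main}
Assume $c_\infty c_0c_pc_m\neq0$. For every choice of $\tau$ and of the path,
\begin{equation}\label{eq:list}
\begin{aligned}
W_{\infty_{1,\pm}}=W_{\infty_{2,\pm}}&=\pm\cF(c_p,\eta),\\
W_{\infty_{3,\pm}}=W_{\infty_{4,\pm}}&=\pm\cF(c_m,\eta),\\
W_{0_{c_\infty,\pm}}&=\pm\bigl\{\cF(c_p,\eta)+\cF(c_m,\eta)-3\cG(c_\infty,\eta)\bigr\},\\
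W_{0_{c_0,\pm}}&=\pm\bigl\{\cF(c_p,\eta)-\cF(c_m,\eta)-3\cG(c_0,\eta)\bigr\}.
\end{aligned}
\end{equation}
\end{theo}

The condition $c_\infty^2+c_0^2\ne0$, also imposed in \cite{I2}, will not be needed.

The proof in \cite{I2}, the only one known to us, derives a pair of difference equations for each $W_s$. It uses two B\"acklund transformations of the Hamiltonian system, a closed formula for $\int R_{-1}\,dt$ obtained from isomonodromic deformation theory, and a uniqueness lemma for the difference equations. It also needs expansions of the formal solutions at the singular points, to as many as three terms and to all orders in $\eta^{-1}$ (\cite[Appendix C]{I2}).

The proof given here uses one transformation and only the first term of each expansion. The Hamiltonian system, the integral of $R_{-1}$ and the uniqueness lemma do not appear. Two observations make this possible. First, the symmetric form of the transformation turns the effect of a parameter shift into a product whose factors have evident leading terms; see \eqref{eq:ratio}. Second, if the shift is inverted \emph{before} integrating, Euler's identity produces a primitive of each $R_{2n-1}$, $n\ge1$. This settles convergence, independence of the path and all the values in \eqref{eq:list} together.

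Several ingredients come from earlier work. The idea of linearizing a B\"acklund transformation to compare $R_{\rm odd}$ at neighbouring parameters is Iwaki's \cite{I1,I2}, as is the use of homogeneity in this problem. It extends the ladder operator method of Takei \cite{T} and Koike--Takei \cite{KoT}. The transformation itself is classical \cite{O}. Our system \eqref{eq:BT} is the transformation $T_1$ of \cite{I2} with the momentum eliminated, and such relations between consecutive solutions are familiar from discrete Painlev\'e equations \cite{FGR}. For linear equations of hypergeometric type, shifts are handled as differential operators of infinite order by Iwaki--Koike--Takei \cite{IKT} and by Aoki--Uchida \cite{AU}. The latter authors also meet the problem of integrating an algebraic leading term, and treat it by an idea that they attribute to Iwaki and Koike. No result of these papers is assumed below. We do not revisit the connection formulas of \cite{I2}, which are deduced there from \eqref{eq:list} under a conjecture on Borel summability.

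Section~\ref{sec:formal} introduces the formal solutions. Section~\ref{sec:voros} defines the Voros coefficients and states a more precise form of Theorem~\ref{thm:main}, which is proved in Section~\ref{sec:proof}. Appendix~\ref{app} deals with the degenerate equation of type $D_7$.

\section{Formal solutions of $\PD6$}\label{sec:formal}

Write $\hbar=\eta^{-1}$, $\theta=t\,d/dt$ and $v=t/\lambda$. Then $\PD6$ becomes
\begin{equation}\label{eq:P3}
\hbar^2\theta^2\log\lambda=f,\qquad f=\lambda^2-c_\infty\lambda+c_0v-v^2 .
\end{equation}
Its linearization in $\psi=\delta\lambda/\lambda$ is
\begin{equation}\label{eq:lin}
\hbar^2\theta^2\psi=U\psi,\qquad U=\lambda\,\partial_\lambda f=2\lambda^2-c_\infty\lambda-c_0v+2v^2,
\end{equation}
and the Riccati equation for $P=\hbar\theta\log\psi$ is
\begin{equation}\label{eq:Ric}
P^2+\hbar\theta P=U .
\end{equation}

All formal solutions below come from the usual \emph{recursion}. Suppose that an equation, or a square system, reduces at $\hbar=0$ to an equation $E(y)=0$ without derivatives. Let $y_0$ be a holomorphic root with $E'(y_0)$ invertible. Then there is exactly one formal solution $y_0+\hbar y_1+\cdots$, and its coefficients are holomorphic. Indeed, the terms of order $\hbar^j$ express $E'(y_0)y_j$ through $y_0,\dots,y_{j-1}$ and their derivatives.

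Let $X$ be the set of points $(t,\bc,\lambda_0,P_0)$ with
\[
f(\lambda_0)=0,\qquad P_0^2=U(\lambda_0),\qquad t\lambda_0P_0\neq0,\qquad c_\infty c_0c_pc_m\ne0 .
\]
It is a complex manifold with local coordinates $(t,c_p,c_m)$. We write $\partial_p,\partial_m$ for the derivatives in $c_p,c_m$. The involution $P_0\mapsto-P_0$ is denoted by $\iota$, and a function is called \emph{odd} if $\iota$ changes its sign. For fixed $\bc$ we obtain a Riemann surface $X_\bc$. In the notation of \cite{I2} it is the surface of $\sqrt\Delta=P_0/t$, with the turning points and the points over $t=0,\infty$ removed.

The recursion gives a solution $\lambda=\lambda_0+\hbar^2\lambda_2+\cdots$ of \eqref{eq:P3}, even in $\hbar$, called the \emph{0-parameter solution}. From now on $\lambda$ denotes this series. The recursion also gives two solutions $P_\pm=\pm P_0+\cdots$ of \eqref{eq:Ric}. All coefficients are holomorphic on $X$. By uniqueness, $\iota$ exchanges $P_+$ and $P_-$, and $P_-(\hbar)=-P_+(-\hbar)$. Hence
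\[
P_{\rm odd}:=\tfrac12(P_+-P_-)=\sum_{n\ge0}\hbar^{2n}P_{2n}
\]
with odd functions $P_{2n}$. The series $R_\pm$ of \cite{I2} are the logarithmic derivatives of $\delta\lambda=\lambda\psi$, that is, $tR_\pm=\theta\log\lambda+\eta P_\pm$. Therefore
\begin{equation}\label{eq:RP}
R_{2n-1}=P_{2n}/t\qquad(n\ge0).
\end{equation}

\section{Voros coefficients of $\PD6$}\label{sec:voros}

We label the singular points as in \cite{I2}, by the behavior of $\lambda_0$ and $P_0=tR_{-1}$:
\[
\begin{array}{lll}
\infty_{j,\pm}:& t\to\infty,\quad \lambda_0/x\to1,& P_0/x\to\pm2,\\[2pt]
0_{c_\infty,\pm}:& t\to0,\quad \lambda_0\to c_\infty,& P_0\to\pm c_\infty,\\[2pt]
0_{c_0,\pm}:& t\to0,\quad t/\lambda_0\to c_0,& P_0\to\pm c_0 .
\end{array}
\]
Here $x=t^{1/2},\,-t^{1/2},\,it^{1/2},\,-it^{1/2}$ for $j=1,2,3,4$, respectively. As a local coordinate we take $z=1/x$ at infinity and $z=t$ at the other points. The involution $\iota$ reverses the sign in each label.

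An integral starting from a turning point or the simple pole $\tau$ is understood as a contour integral (\cite[Section 3.1]{I2}). Writing $t$ also for a point of $X_\bc$, one sets $\int_\tau^t=\frac12\int_{\Gamma_t}$, where $\Gamma_t$ starts at $\iota(t)$, turns around $\tau$ and ends at $t$. We may allow $\Gamma_t$ to be \emph{any} path on $X_\bc$ from $\iota(t)$ to $t$.

\begin{defi}\label{def:W}
The \emph{Voros coefficient} at a singular point $s$ is
\[
W_s=\lim_{t\to s}\ \frac12\int_{\Gamma_t}(R_{\rm odd}-\eta R_{-1})\,dt ,
\]
where the integral and the limit are taken term by term.
\end{defi}

\begin{theo}\label{thm:prim}
Fix $n\ge1$, and let $V_s(c_p,c_m)$ be the coefficient of $\eta^{1-2n}$ in the right-hand side of the formula for $W_s$ in \eqref{eq:list}. There is an odd holomorphic function $I_n$ on $X$ such that
\[
\frac{dI_n}{dt}=R_{2n-1}.
\]
It extends holomorphically to each singular point $s$, and $I_n(s)=V_s$.
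\end{theo}

Theorem~\ref{thm:main} follows at once, since
\[
\frac12\int_{\Gamma_t}R_{2n-1}\,dt=\frac12\bigl(I_n(t)-I_n(\iota(t))\bigr)=I_n(t)\longrightarrow V_s\qquad(t\to s).
\]

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The shift relation}\label{sec:shift}

A tilde denotes the shift $e^{\hbar\partial_p}$. It replaces $(c_\infty,c_0)$ by $(c_\infty+\hbar,c_0+\hbar)$ and does not change leading terms. We call the equations with these new parameters the \emph{shifted} equations. Put
\[
\gamma=c_p+\frac\hbar2,\qquad A=\lambda+v,\qquad w=\frac{\lambda\tilde\lambda}{t},\qquad
g=\frac{2\gamma}{1+w},\qquad k=\frac{2\gamma w}{(1+w)^2}.
\]
The leading terms of $A$ and $k$ are written $A_0$ and $k_0$. Since
\begin{equation}\label{eq:fA}
f=A(\lambda-v-c_\infty)+2c_pv
\end{equation}
and $c_p\neq0$, the function $A_0$ has no zero on $X$. At $\hbar=0$ we have $1+w=A/v$. Thus $g$ and $k$ are well defined, and $k_0$ has no zero either.

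\begin{lemm}\label{lem:BT}
The series $\lambda$ and $\tilde\lambda$ satisfy
\begin{equation}\label{eq:BT}
\begin{aligned}
\hbar\theta\log\lambda&=\lambda-v-c_\infty+g,\\
-\hbar\theta\log\tilde\lambda&=\tilde\lambda-\tilde v-(c_\infty+\hbar)+g .
\end{aligned}
\end{equation}
\end{lemm}

\begin{proof}
For the moment regard $\lambda$ and $\tilde\lambda$ as independent unknowns, with $v=t/\lambda$ and $\tilde v=t/\tilde\lambda$.

(a) \emph{The system \eqref{eq:BT} implies \eqref{eq:P3} for $\lambda$ and the shifted equation for $\tilde\lambda$.} Subtracting the two equations gives $\hbar\theta\log w=(\lambda-\tilde\lambda)(1+w)/w$. As $\tilde\lambda=wv$ and $gw=2\gamma-g$, it follows that
\[
\hbar\theta g=g(\tilde\lambda-\lambda)=2\gamma v-gA .
\]
Now apply $\hbar\theta$ to the first equation. By \eqref{eq:fA},
\[
\hbar^2\theta^2\log\lambda=A(\lambda-v-c_\infty+g)-\hbar v+2\gamma v-gA=f .
\]
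The substitution $(\lambda,\tilde\lambda,c_p,c_m,\hbar)\mapsto(\tilde\lambda,\lambda,c_p+\hbar,c_m,-\hbar)$ fixes $\gamma$ and exchanges the two equations of \eqref{eq:BT}. This gives the claim for $\tilde\lambda$.

(b) \emph{The system has a formal solution with leading term $(\lambda_0,\lambda_0)$.} For $\hbar=0$ and $\tilde\lambda=\lambda$, both right-hand sides equal $f/A$, which vanishes at $\lambda_0$. Since $w\,\partial_wg=-k$, the linearization of \eqref{eq:BT} in $\psi=\delta\lambda/\lambda$ and $\chi=\delta\tilde\lambda/\tilde\lambda$ is
\begin{equation}\label{eq:linBT}
\hbar\theta\begin{pmatrix}\psi\\ \chi\end{pmatrix}
=\begin{pmatrix}A-k&-k\\ k&k-\tilde A\end{pmatrix}\begin{pmatrix}\psi\\ \chi\end{pmatrix}.
\end{equation}
At $\hbar=0$, the sum of the entries of the first row is the derivative along the diagonal $\tilde\lambda=\lambda$. So $A_0-2k_0=\lambda\partial_\lambda(f/A)|_{\lambda_0}=P_0^2/A_0$, that is,
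\begin{equation}\label{eq:det}
(A_0-k_0)^2-k_0^2=P_0^2 .
\end{equation}
The leading term of the matrix thus has determinant $-P_0^2\ne0$, and the recursion applies.

By (a) and uniqueness, the solution found in (b) consists of the 0-parameter solution and its shift.
\end{proof}

\begin{prop}\label{prop:shift}
There are invertible series $\rho_\pm$, exchanged by $\iota$, such that
\begin{equation}\label{eq:rho}
k\rho_\pm=A-k-P_\pm,\qquad \frac{k}{\rho_\pm}=\tilde A-k+\tilde P_\pm,\qquad
\tilde P_\pm-P_\pm=\hbar\theta\log\rho_\pm .
\end{equation}
\end{prop}

\begin{proof}
The equation for the ratio $\rho=\chi/\psi$ in \eqref{eq:linBT} is
\[
\hbar\theta\rho=k(1+\rho)^2-(A+\tilde A)\rho .
\]
By \eqref{eq:det}, its roots at $\hbar=0$ are $(A_0-k_0\mp P_0)/k_0$. They are distinct and their product is $1$. Let $\rho_\pm$ be the corresponding formal solutions. Adjoin a symbol $\psi$ with $\hbar\theta\psi=(A-k-k\rho_\pm)\psi$, and put $\chi=\rho_\pm\psi$. Then $(\psi,\chi)$ solves \eqref{eq:linBT}, and the two series
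\[
\hbar\theta\log\psi=A-k-k\rho_\pm,\qquad \hbar\theta\log\chi=k/\rho_\pm+k-\tilde A
\]
both have leading term $\pm P_0$.

Step (a) above is purely algebraic, so it applies to the pair $\lambda(1+\varepsilon\psi)$, $\tilde\lambda(1+\varepsilon\chi)$ with $\varepsilon^2=0$. It shows that $\psi$ solves \eqref{eq:lin} and that $\chi$ solves its shifted version. By uniqueness for the Riccati equations, the two series are $P_\pm$ and $\tilde P_\pm$. Their difference is $\hbar\theta\log\rho_\pm$.
\end{proof}

Define
\[
L=\frac12\log\frac{\rho_+}{\rho_-},\qquad \Phi=b(\hbar\partial_p)L=\sum_{j\ge0}\hbar^j\Phi_j .
\]
The branch of the logarithm affects only $\Phi_0$. Hence each $\Phi_j$ with $j\ge1$ is a single-valued odd holomorphic function on $X$. By \eqref{eq:rho}, $(e^{\hbar\partial_p}-1)P_{\rm odd}=\hbar\theta L$. Applying $b(\hbar\partial_p)$ and dividing by $\hbar$, we obtain
\begin{equation}\label{eq:key}
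\partial_pP_{2n}=\theta\,\Phi_{2n}.
\end{equation}

\subsection{Values at the singular points}\label{sec:local}

Fix a singular point $s$ with the sign $+$. Let $\cO$ be the ring of formal series in $\hbar$ whose coefficients are germs of holomorphic functions of $(z,\bc)$ at $z=0$. We write $a\sim a'$ if $a/a'\in1+z\cO$. This relation is preserved by the shift. Since $\theta$ is a constant multiple of $z\partial_z$, we have $\theta\cO\subset z\cO$.

\begin{lemm}\label{lem:local}
The leading behaviors of Section~\ref{sec:voros} receive no corrections in $\hbar$:
\[
\begin{array}{lll}
\text{at }\infty_{j,+}:&\lambda\sim x,& P_\pm\sim\pm2x,\\
\text{at }0_{c_\infty,+}:&\lambda\sim c_\infty,& P_\pm\sim\pm c_\infty,\\
\text{at }0_{c_0,+}:& v\sim c_0,& P_\pm\sim\pm c_0 .
\end{array}
\]
\end{lemm}

\begin{proof}
In the three cases take as unknowns $(y,Y)=(z\lambda,zP)$, $(\lambda,P)$ and $(v,P)$. In the first case, multiply \eqref{eq:P3} and \eqref{eq:Ric} by $z^2$. The equations are then holomorphic at $z=0$, and every term containing $\hbar$ carries a factor $z$ or a derivative $\theta$. At $z=0$ they reduce to
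\[
y^2=y^{-2},\quad Y^2=2y^2+2y^{-2}\qquad\text{or}\qquad y^2=c_*y,\quad Y^2=2y^2-c_*y ,
\]
where $c_*=c_\infty$ or $c_0$. The roots $(1,\pm2)$ and $(c_*,\pm c_*)$ are simple. The implicit function theorem and the recursion give $y,Y\in\cO$. The restriction of $(y,Y)$ to $z=0$ solves the reduced equations, which do not contain $\hbar$. So it equals the root itself.
\end{proof}

\begin{prop}\label{prop:values}
For $n\geq1$, the function $\Phi_{2n}$ is holomorphic at every singular point $s$, and $\Phi_{2n}(s)=\partial_pV_s$.
\end{prop}

\begin{proof}
By oddness we may assume that $s$ has the sign $+$. We substitute Lemma~\ref{lem:local} into \eqref{eq:rho} and its consequence
\begin{equation}\label{eq:ratio}
\frac{\rho_+}{\rho_-}=\frac{k^2}{(A-k-P_-)(\tilde A-k+\tilde P_+)} .
\end{equation}
\begin{itemize}
\item At $\infty_{1,+}$ and $\infty_{2,+}$ we have $x^2=t$. So $w\sim1$, $k\sim\gamma/2$, and both factors of the denominator are $\sim4x$. Thus $\rho_+/\rho_-\sim\gamma^2/(64t)$.
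\item At $\infty_{3,+}$ and $\infty_{4,+}$ we have $x^2=-t$. So $w\sim-1$ and $1/k\in z^2\cO$, while $A-P_\pm\in z^{-1}\cO$. Thus $\rho_\pm\sim-1$ and $\rho_+/\rho_-\sim1$.
\item At $0_{c_*,+}$, one of $w=\lambda\tilde\lambda/t$ and $1/w=v\tilde v/t$ is $\sim c_*(c_*+\hbar)/t$. In either case $k\sim2\gamma t/(c_*(c_*+\hbar))$. The factors of the denominator are $\sim2c_*$ and $\sim2(c_*+\hbar)$. Thus $\rho_+/\rho_-\sim\gamma^2t^2/(c_*(c_*+\hbar))^3$.
\end{itemize}
Consequently, up to an element of $z\cO$ and a function of $t$ alone, $L$ equals respectively
\[
\log\Bigl(c_p+\frac\hbar2\Bigr),\qquad 0,\qquad
\log\Bigl(c_p+\frac\hbar2\Bigr)-3\cdot\frac{\log c_*+\log(c_*+\hbar)}2 .
\]
The operator $b(\hbar\partial_p)$ preserves $z\cO$, and a function of $t$ alone contributes only to $\Phi_0$. For the remaining terms we use
\[
b(\xi)\,e^{\xi/2}=2b(\xi/2)-b(\xi),\qquad b(\xi)\,\frac{1+e^\xi}2=b(\xi)+\frac\xi2 .
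\]
The coefficients of $\xi^{2n}$ here are $(2^{1-2n}-1)B_{2n}/(2n)!$ and $B_{2n}/(2n)!$. Moreover $\partial_pc_*=1$ and
\[
\frac{B_{2n}}{(2n)!}\Bigl(\frac{d}{dc}\Bigr)^{2n}\log c=\cG_n'(c).
\]
So $\Phi_{2n}$ is holomorphic at $s$, with the respective values
\[
\cF_n'(c_p),\qquad0,\qquad\cF_n'(c_p)-3\cG_n'(c_*).
\]
In each case this is $\partial_pV_s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:prim}}\label{sec:end}

The derivative in $c_m$ is obtained by symmetry. Let $\sigma:X\to X$ change the signs of $t$ and $c_0$ and keep $c_\infty,\lambda_0,P_0$. It preserves \eqref{eq:P3} and \eqref{eq:Ric}, hence $P_{2n}$, and it exchanges $c_p$ and $c_m$. On the singular points, $\sigma$ exchanges $\{\infty_{1,\pm},\infty_{2,\pm}\}$ with $\{\infty_{3,\pm},\infty_{4,\pm}\}$, fixes $0_{c_\infty,\pm}$, and sends $0_{c_0,\pm}$ to $0_{c_0,\mp}$. Since $\cG_n(-c)=-\cG_n(c)$, the right-hand sides of \eqref{eq:list} satisfy
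\[
V_{\sigma(s)}(c_m,c_p)=V_s(c_p,c_m).
\]
By \eqref{eq:key} and Proposition~\ref{prop:values}, the odd function $\Psi_{2n}=\Phi_{2n}\circ\sigma$ is therefore holomorphic at each $s$, and
\[
\partial_mP_{2n}=\theta\,\Psi_{2n},\qquad \Psi_{2n}(s)=\partial_mV_s .
\]

Equations \eqref{eq:P3} and \eqref{eq:Ric} are also invariant under the scaling
\[
(t,\bc,\hbar,\lambda,P)\mapsto(r^2t,r\bc,r\hbar,r\lambda,rP).
\]
Euler's identity for $P_{2n}$ thus reads
\[
(1-2n)P_{2n}=(2\theta+c_p\partial_p+c_m\partial_m)P_{2n}
=\theta\bigl(2P_{2n}+c_p\Phi_{2n}+c_m\Psi_{2n}\bigr).
\]
So the odd function
\begin{equation}\label{eq:I}
I_n=\frac{2P_{2n}+c_p\Phi_{2n}+c_m\Psi_{2n}}{1-2n}
\end{equation}
satisfies $\theta I_n=P_{2n}$. By \eqref{eq:RP}, this means $dI_n/dt=R_{2n-1}$.

For $n\geq1$, Lemma~\ref{lem:local} shows that $P_{2n}$ is holomorphic at $s$. (At infinity, $P_\pm\in\pm2x+\cO$.) Hence $I_n$ is holomorphic at $s$, and then $P_{2n}=\theta I_n$ vanishes there. Finally, $V_s$ is homogeneous of degree $1-2n$, so
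\[
I_n(s)=\frac{c_p\partial_pV_s+c_m\partial_mV_s}{1-2n}=V_s .
\]
This proves Theorem~\ref{thm:prim}, and with it Theorem~\ref{thm:main}. \qed

\appendix
\section{The equation of type $D_7$}\label{app}

Let $c\ne0$ and consider
\[
\PD7:\quad
\frac{d^2\lambda}{dt^2}=\frac1\lambda\Bigl(\frac{d\lambda}{dt}\Bigr)^2-\frac1t\frac{d\lambda}{dt}
+\eta^2\Bigl(-\frac{2\lambda^2}{t^2}+\frac ct-\frac1\lambda\Bigr).
\]
In terms of $v=t/\lambda$ it reads
\[
\hbar^2\theta^2\log v=f,\qquad f=v^2-cv+2t/v .
\]
Section~\ref{sec:formal} and Definition~\ref{def:W} carry over with $U=v\partial_vf=2v^2-cv-2t/v$. The singular points are $0_{c,\pm}$, where $t\to0$, $v_0\to c$ and $P_0\to\pm c$, and the points at infinity, where $v_0/x\to1$ for a root $x$ of $x^3=-2t$. The local coordinates are again $z=t$ and $z=1/x$.

\begin{theo}[{Iwaki \cite[Appendix D]{I2}}]
The Voros coefficients of $\PD7$ vanish at infinity, and $W_{0_{c,\pm}}=\mp3\,\cG(c,\eta)$.
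\end{theo}

\begin{proof}
Let the tilde denote $e^{\hbar\partial_c}$, and put $A=v$ and $k=2t/(v\tilde v)$. Replace \eqref{eq:BT} by
\[
\hbar\theta\log v=v-c+k,\qquad -\hbar\theta\log\tilde v=\tilde v-(c+\hbar)+k .
\]
This system gives $\hbar\theta k=k(\tilde v-v)$, and hence
\[
\hbar^2\theta^2\log v=v(v-c+k)+k(\tilde v-v)=f .
\]
It is symmetric under $(v,\tilde v,c,\hbar)\mapsto(\tilde v,v,c+\hbar,-\hbar)$. Its right-hand sides equal $f/A$ for $\hbar=0$ and $\tilde v=v$, and its linearization in $\log v,\log\tilde v$ is \eqref{eq:linBT}. These are the only properties used in Section~\ref{sec:shift}. So \eqref{eq:rho} and \eqref{eq:key} hold with $\partial_c$ in place of $\partial_p$.

In the proof of Lemma~\ref{lem:local}, take $(y,Y)=(v,P)$ at $0_{c,+}$ and $(y,Y)=(zv,zP)$ at infinity. The reduced equations are $y^2=cy$, $Y^2=2y^2-cy$ and $y^2=y^{-1}$, $Y^2=2y^2+y^{-1}$, and the relevant roots are simple. At $0_{c,+}$ we find
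\[
v\sim c,\qquad P_\pm\sim\pm c,\qquad k\sim\frac{2t}{c(c+\hbar)},\qquad
\frac{\rho_+}{\rho_-}\sim\frac{t^2}{c^3(c+\hbar)^3}.
\]
At infinity, with $\sqrt3$ denoting the limit of $P_0/x$,
\[
v\sim x,\qquad P_\pm\sim\pm\sqrt3\,x,\qquad k\sim-x,\qquad \rho_\pm\sim-2\pm\sqrt3 .
\]
As in Proposition~\ref{prop:values}, $\Phi_{2n}$ is holomorphic at these points, with values $-3\cG_n'(c)$ and $0$.

The scaling is now $(t,c,\hbar,v,P)\mapsto(r^3t,rc,r\hbar,rv,rP)$. Therefore
\[
I_n=\frac{3P_{2n}+c\,\Phi_{2n}}{1-2n}
\]
is an odd primitive of $R_{2n-1}$. As in Section~\ref{sec:end}, it is holomorphic at the singular points, and $P_{2n}$ vanishes there. Its values are thus $\mp3\cG_n(c)$ at $0_{c,\pm}$ and $0$ at infinity.
\end{proof}

\end{document}
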